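\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\rule{1ex}{1.4ex}$\medskip}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tet}{\theta}
\newcommand{\Ci}{{\cal C}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Ui}{{\cal U}}
\newcommand{\Wi}{{\cal W}}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
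\newcommand{\di}{\mathrm{d}}
\newcommand{\ti}{\tilde}

\begin{document}

\title{A short proof of the renormalization theorem\\
for catalytic Wright-Fisher diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
Fleischmann and Swart found the limit of the iterated renormalization
transformations of a catalytic Wright-Fisher diffusion matrix. Their
proof uses measure-valued branching processes, a superprocess limit,
and extinction versus unbounded growth for three embedded particle
systems. We prove the full theorem without branching theory. Jensen's
inequality places the transformation between two explicit operators,
and convergence then follows, for all boundary conditions at once, from
a supersolution that is a polynomial of degree four. Concavity of the
limit comes from merging types in a four-type Wright-Fisher diffusion.
\end{abstract}

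\tableofcontents

\section{Introduction and main result}

\subsection{Catalytic Wright-Fisher diffusions}

Let $E\subset{\mathbb R}^d$ be compact and convex with nonempty
interior, and let $w$ be a continuous function from $E$ to the
symmetric nonnegative definite $d\times d$ matrices. For $c>0$ and
$x\in E$, consider the operator
\be\label{Adef}
A^{c,w}_xf(y):=c\sum_i(x_i-y_i)\partial_if(y)
+\sum_{i,j}w_{ij}(y)\partial_i\partial_jf(y)\qquad(f\in\Ci^{(2)}(E)).
\ee
Renormalizing $w$ means averaging it over the equilibrium of this
diffusion. For hierarchically interacting diffusions, this operation
describes the passage from one space-time scale to the next; see
\cite[Section~2.1]{Swa07}. The next two definitions are those of
\cite{FS06,Swa07}.

\begin{defi}{\bf(Renormalization class)}\rm\
Let $\Wi$ be a set of such functions $w$, closed under multiplication
by positive constants. It is a {\em renormalization class} if, for all
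$c>0$, $w\in\Wi$ and $x\in E$, the martingale problem for $A^{c,w}_x$
is well-posed and has exactly one invariant law $\nu^{c,w}_x$, and if
the function
\be
F_cw(x):=\int\nu^{c,w}_x(\di y)\,w(y)\qquad(x\in E)
\ee
again lies in $\Wi$.\hfill$\Diamond$
\end{defi}

Throughout, $\|\cdot\|$ is the supremum norm and
\be
h(x):=x(1-x)\qquad(x\in[0,1]).
\ee

\begin{defi}{\bf(The catalytic class)}\rm\
Let $\Hi$ be the set of nonnegative Lipschitz functions on $[0,1]$. For
$l,r\in\{0,1\}$, let $\Hi_{l,r}$ consist of those $p\in\Hi$ with
$1_{\{p(0)>0\}}=l$ and $1_{\{p(1)>0\}}=r$. The matrix functions
\be
w^{\al,p}(x):=\begin{pmatrix}\al h(x_1)&0\\0&p(x_1)h(x_2)\end{pmatrix}
\qquad(x\in[0,1]^2)
\ee
with $\al>0$ and $p\in\Hi$ form the class $\Wi_{\rm cat}$. Those with
$p\in\Hi_{l,r}$ form $\Wi^{l,r}_{\rm cat}$.\hfill$\Diamond$
\end{defi}

For $w=w^{\al,p}$, the operator (\ref{Adef}) corresponds to the SDE
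\be\label{sde}
\begin{aligned}
\di\y^1_t&=c\,(x_1-\y^1_t)\,\di t+\sqrt{2\al h(\y^1_t)}\,\di B^1_t,\\
\di\y^2_t&=c\,(x_2-\y^2_t)\,\di t+\sqrt{2p(\y^1_t)h(\y^2_t)}\,\di B^2_t,
\end{aligned}
\ee
whose autonomous component $\y^1$ is known as the {\em catalyst}.

\subsection{Main result}

Given positive constants $(c_k)_{k\geq0}$, write
$F^{(n)}:=F_{c_{n-1}}\circ\cdots\circ F_{c_0}$ and
$s_n:=\sum_{k<n}1/c_k$. We give a new proof of the following theorem of
Fleischmann and Swart \cite[Theorem~1.4]{FS06}. It is the theorem
entitled `Main result' in Swart's thesis \cite[Theorem~2.17]{Swa07}.
(Chapters~3 and~4 of the thesis concern other models, which we do not
treat.)

\begin{theorem}{\bf(Main result)}\label{main}\\
{\bf(a)} $\Wi_{\rm cat}$ is a renormalization class, and each $F_c$
maps each $\Wi^{l,r}_{\rm cat}$ into itself.\medskip

\noi
{\bf(b)} Suppose that $s_n\to\infty$ and $s_{n+1}/s_n\to1+\ga^\ast$
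with $\ga^\ast\in[0,\infty)$. For $l,r\in\{0,1\}$, the equation
\be\label{wfix}
\begin{array}{rll}
{\rm(i)}&(1+\ga^\ast)F_{1/\ga^\ast}w^\ast=w^\ast
&\mbox{if }\ga^\ast>0,\\[5pt]
{\rm(ii)}&\frac12\sum_{i,j}w^\ast_{ij}\,\partial_i\partial_jw^\ast+w^\ast=0
\ \mbox{ on }[0,1]^2\quad&\mbox{if }\ga^\ast=0
\end{array}
\ee
has exactly one solution $w^\ast$ in $\Wi^{l,r}_{\rm cat}$, and
$s_nF^{(n)}w\to w^\ast$ uniformly for every
$w\in\Wi^{l,r}_{\rm cat}$.\medskip

\noi
{\bf(c)} One has $w^\ast=w^{1,p^\ast}$ with
$p^\ast=p^\ast_{l,r,\ga^\ast}\in\Hi_{l,r}$. Here
$p^\ast_{0,0,\ga^\ast}\equiv0$ and $p^\ast_{1,1,\ga^\ast}\equiv1$. The
function $p^\ast_{0,1,\ga^\ast}$ is concave and nondecreasing, with
values $0$ at $0$ and $1$ at $1$, and
$p^\ast_{1,0,\ga^\ast}(x)=p^\ast_{0,1,\ga^\ast}(1-x)$.
\end{theorem}

\subsection{Known results}

Theorems of this type were proved for diffusions on $[0,1]$ in
\cite{BCGH95} and for isotropic diffusions in \cite{HS98}. There, the
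limit is determined by harmonic functions that all the transformations
have in common. This method is not available in the catalytic case.
Two-type branching models on the quadrant are studied in
\cite{DGHSS08}.

The only earlier proof of Theorem~\ref{main} known to us is the one in
\cite{FS06,Swa07}. Inspired by \cite{GKW01}, it expresses $F_c$ through
the log-Laplace operator $\Ui_\ga$ of a branching process. This process
is shown to approach a time-homogeneous limit. For $\ga^\ast=0$ the
limit is the super-Wright-Fisher diffusion, whose long-time behavior is
the subject of a separate paper \cite{FS03}. Three embedded particle
systems are then analyzed. One of them needs estimates for a coalescent
with immigration, and another needs Kallenberg's backward tree.
Concavity is obtained from Hille-Yosida theory in
$\Ci^{(2)}([0,1]^2)$. These arguments fill Sections~2.3--2.10 of
\cite{Swa07}. They also give information about the branching processes
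themselves, which we do not try to recover.

\subsection{Methods}

We keep the operator $\Ui_\ga$. For $\ga>0$ and $x\in[0,1]$, let
$\y^\ga_x$ be a stationary solution of
\be\label{cat}
\di\y(t)=\ga^{-1}(x-\y(t))\,\di t+\sqrt{2h(\y(t))}\,\di B(t).
\ee
Its law is unique by Corollary~\ref{C:well} below. With $\tau$ an
independent exponential random variable of mean one, put
\be\label{Udef}
\Ui_\ga p(x):=\frac1\tet\,
E\Big[\psi\Big(\int_0^{\ga\tau}\!p\big(\y^\ga_x(t/2)\big)\,\di t\Big)\Big],
\qquad\psi(z):=1-e^{-z},\quad\tet:=\frac{\ga}{1+\ga}.
\ee
The symbol $\tet$ always has this meaning. Theorem~\ref{main} will
follow from three propositions. The first is from \cite{FS06}; we
include a proof.

\begin{proposition}{\bf(Reduction to one dimension)}\label{P:ident}
For $\ga>0$, the operator $\Ui_\ga$ maps each $\Hi_{l,r}$ into itself,
and $(1+\ga)F_{1/\ga}w^{1,p}=w^{1,\Ui_\ga p}$ for all $p\in\Hi$.
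\end{proposition}

\begin{proposition}{\bf(Approximate fixed points attract)}\label{P:attr}
Let $(\ga_n)_{n\geq0}$ be positive and bounded, with
$\sum_n\ga_n=\infty$. If $q\in\Hi_{l,r}$ satisfies
\be\label{approx}
\lim_{n\to\infty}\ga_n^{-1}\|\Ui_{\ga_n}q-q\|=0,
\ee
then $\Ui_{\ga_{n-1}}\circ\cdots\circ\Ui_{\ga_0}p\to q$ uniformly for
every $p\in\Hi_{l,r}$.
\end{proposition}

\begin{proposition}{\bf(Fixed points)}\label{P:fix}
For $\ga^\ast\in[0,\infty)$, consider the equation
\be\label{qfix}
\begin{array}{rll}
{\rm(i)}&\Ui_{\ga^\ast}q=q&\mbox{if }\ga^\ast>0,\\[5pt]
{\rm(ii)}&\frac12hq''+q(1-q)=0\ \mbox{ on }(0,1)\quad&\mbox{if }\ga^\ast=0.
\end{array}
\ee
{\bf(a)} There is a concave nondecreasing solution $q\in\Hi$ with
$q(0)=0$ and $q(1)=1$.\smallskip

\noi
{\bf(b)} Every solution $q\in\Hi$ satisfies
$\ga^{-1}\|\Ui_\ga q-q\|\to0$ as $\ga\to\ga^\ast$. If $\ga^\ast=0$,
then moreover $q\in\Ci^{(2)}[0,1]$.
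\end{proposition}

The main step is Proposition~\ref{P:attr}. Since $\Ui_\ga$ is monotone
and subadditive, two orbits with the same boundary values differ by at
most a multiple of the orbit of $h$. So we must show that the orbit of
$h$ tends to zero. The difficulty is already visible in the operator
$\frac12hf''+f-f^2$ from (\ref{qfix})~(ii). Its linear part vanishes on
$h$, and the damping $-h^2$ is negligible compared to $h$ near the
boundary. However, the linear part maps $h^2$ to $h-5h^2$. Subtracting
a small multiple of $h^2$ therefore creates a damping proportional to
$h$, at a cost proportional to $h^2$, which the term $-f^2$ can absorb.
Lemma~\ref{L:super} carries this out for $\Ui_\ga$, with constants that
do not depend on $\ga$.

Besides $\Ui_\ga$, we take from \cite{FS06,Swa07} the rescaling in
Section~\ref{S:final}, the use of the Yamada-Watanabe coupling, the
subsolution $x\mapsto x$, and the idea of comparing functions up to a
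multiple of $h$. The statement of Lemma~\ref{L:shape} is also theirs.
Sub- and supersolutions for monotone concave operators are classical
\cite{Kra64}, and the last step in the proof of
Proposition~\ref{P:attr} is the usual stability and consistency
argument of numerical analysis. Our proof of Lemma~\ref{L:shape} is a
process version of the couplings used to show that beta operators
preserve shape; compare \cite{ABC93}. What we add is the combination of
the bounds (\ref{jensen}), the supersolution, and subadditivity, which
replaces all of the branching theory.

\subsection{Outline}

Propositions~\ref{P:ident}, \ref{P:attr} and \ref{P:fix} are proved in
Sections~\ref{S:class}, \ref{S:conv} and \ref{S:fix}, respectively, and
Section~\ref{S:final} deduces Theorem~\ref{main}. No result of
\cite{FS03,FS06,Swa07} is assumed. We use Schauder's fixed point
theorem and the textbook facts about diffusions listed at the start of
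the next section.

\section{The class $\Wi_{\rm cat}$}\label{S:class}

\subsection{Coupling}

We need the following general facts.
\begin{itemize}
\item[(F1)] If an operator of the form (\ref{Adef}) satisfies the
positive maximum principle on $E$, then its martingale problem has a
solution for each initial law, as well as a stationary solution.
Solutions have continuous paths and are weak solutions of the
associated SDE \cite[Sections~4.5, 4.9 and 5.3]{EK86}.
\item[(F2)] Weak existence and pathwise uniqueness for an SDE imply
uniqueness in law and the existence of strong solutions \cite{YW71}.
\item[(F3)] A continuous semimartingale $X$ with
$\di\langle X\rangle_t\leq C|X_t|\,\di t$ has no local time at zero, so
that $\di|X|={\rm sgn}(X)\,\di X$; see \cite{LeG83} or
\cite[Lemma~IX.3.3]{RY99}.
\end{itemize}
Fact (F1) applies to (\ref{sde}) and (\ref{cat}), since on each face
the normal diffusion coefficient vanishes and the drift does not point
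outwards. It also applies to the Wright-Fisher matrix
$w_{ij}(z)=z_i(\de_{ij}-z_j)$ on the simplex
$\{z:z_i\geq0,\ \sum_iz_i\leq1\}$ \cite[Theorem~8.2.8]{EK86}.

\begin{lemma}{\bf(Contraction)}\label{L:coup}
Let $P\geq0$ be a bounded progressive process, $c,\ti c>0$ and
$x\in[0,1]$. Let $\y$ be a $[0,1]$-valued solution of
$\di\y_t=c(x-\y_t)\di t+\sqrt{2P_th(\y_t)}\,\di B_t$, and let $\ti\y$
be one with $c$ replaced by $\ti c$ and with the same $P$ and $B$. Then
\be
E|\y_t-\ti\y_t|\leq e^{-ct}E|\y_0-\ti\y_0|+|1-\ti c/c|\qquad(t\geq0).
\ee
\end{lemma}
{\bf Proof} Since
$(\sqrt{h(y)}-\sqrt{h(\ti y)})^2\leq|h(y)-h(\ti y)|\leq|y-\ti y|$,
(F3) applies to $X:=\y-\ti\y$. The drift of $X$ is
$-cX+(c-\ti c)(x-\ti\y)$, so the drift of $e^{ct}|X_t|$ is at most
$e^{ct}|c-\ti c|$. Integrate and take expectations.\qed

\begin{corollary}{\bf(Well-posedness and equilibrium)}\label{C:well}
Each of the SDE's (\ref{sde}) and (\ref{cat}) has pathwise unique
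solutions, a well-posed martingale problem, and a unique invariant law.
\end{corollary}
{\bf Proof} Lemma~\ref{L:coup} with $\ti c=c$, applied to the catalyst
and then to the second component, gives pathwise uniqueness.
Well-posedness and the existence of invariant laws follow from (F1) and
(F2). The lemma also shows that the catalyst has only one invariant
law. Two invariant laws of (\ref{sde}) thus have the same first
marginal, so we can start solutions in these laws with the same
$\y^1_0$ and the same Brownian motions. Their catalysts coincide, and
their second components have expected distance at most $e^{-ct}$ at
time $t$. Hence the two laws are equal.\qed

Write $\Ga_\ga f(x):=E[f(\y^\ga_x(0))]$. Integrating the generator of
(\ref{cat}), applied to $y^{k+1}$, against the invariant law shows that
the moments $m_k$ of this law satisfy $(1+k\ga)m_{k+1}=(x+k\ga)m_k$. It
is therefore the beta law with parameters $x/\ga$ and $(1-x)/\ga$, or
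$\de_x$ if $x\in\{0,1\}$. Its mean is $x$, its variance is $\tet h(x)$,
and
\be\label{mom}
(1+\ga)\Ga_\ga h=h,\qquad(1+\ga)\Ga_\ga(h^2)=h\kappa,
\quad\mbox{where}\quad\kappa:=\frac{h+\ga(1+\ga)}{(1+2\ga)(1+3\ga)}.
\ee
(The numerator of $\kappa(x)$ is $(x+\ga)(1-x+\ga)$.) For $z\geq0$ we put
\be\label{phi}
\phi_\ga(z):=\frac1\tet E[\psi(\ga\tau z)]=\frac{(1+\ga)z}{1+\ga z}
=z+\frac{\ga z(1-z)}{1+\ga z}.
\ee
Since $\y^\ga_0\equiv0$ and $\y^\ga_1\equiv1$,
\be\label{bdry}
\Ui_\ga p(x)=\phi_\ga(p(x))\qquad(x=0,1).
\ee

\subsection{Merging types}

\begin{lemma}{\bf(Preserved shapes)}\label{L:shape}
If $p\in\Hi$, then $\Ui_\ga p\in\Hi$. If $p$ is also nondecreasing and
concave, then so is $\Ui_\ga p$.
\end{lemma}
{\bf Proof} Fix $x,\de,\eps\geq0$ with $x+\de+\eps\leq1$ and put
$\xi:=(x,\de,\eps)$. By (F1), there is a stationary process
$(\z^1,\z^2,\z^3)$ in the simplex, independent of $\tau$, that solves
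the martingale problem for
\[
\ga^{-1}\sum_i(\xi_i-z_i)\partial_i
+\sum_{i,j}z_i(\de_{ij}-z_j)\partial_i\partial_j.
\]
For $J\subset\{1,2,3\}$ one has
$\sum_{i,j\in J}z_i(\de_{ij}-z_j)=h(\sum_{i\in J}z_i)$. Hence
$\z^J:=\sum_{i\in J}\z^i$ is a stationary solution to the martingale
problem of (\ref{cat}), with $x$ replaced by
$\xi_J:=\sum_{i\in J}\xi_i$. Consequently,
\[
\Ui_\ga p(\xi_J)=\tet^{-1}E[\psi(I_J)],\qquad\mbox{where}\quad
I_J:=\int_0^{\ga\tau}\!p(\z^J_{t/2})\,\di t.
\]
If $p$ has Lipschitz constant $L$, then
$E|I_{12}-I_1|\leq\ga LE[\z^2_0]=\ga L\de$. As $\psi$ has Lipschitz
constant one on $[0,\infty)$, it follows that $\Ui_\ga p\in\Hi$.

Now let $p$ be nondecreasing and concave. Then $I_1\leq I_{12},I_{13}$,
so $\Ui_\ga p$ is nondecreasing. Moreover
$I_{123}\leq I_{12}+I_{13}-I_1$, and since $\psi$ is increasing and
concave,
\[
\psi(I_{123})\leq\psi(I_{12}+I_{13}-I_1)
\leq\psi(I_{12})+\psi(I_{13})-\psi(I_1).
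\]
Taking expectations with $\eps=\de$, we see that the continuous
function $\Ui_\ga p$ is midpoint concave, hence concave.\qed

\subsection{A variance calculation}

{\bf Proof of Proposition~\ref{P:ident}} The first claim follows from
Lemma~\ref{L:shape} and (\ref{bdry}). For the second, put $c:=1/\ga$,
$w:=w^{1,p}$ and $\nu:=\nu^{c,w}_x$. The off-diagonal entries of $F_cw$
vanish, and the $(1,1)$ entry is given by (\ref{mom}). Integrating
$A^{c,w}_x(y_2-x_2)^2$ against $\nu$ gives
\be\label{var}
(F_cw)_{22}(x)=c\int\nu(\di y)(y_2-x_2)^2.
\ee
Solve (\ref{sde}) with a stationary catalyst and $\y^2_0=x_2$. By the
coupling in the proof of Corollary~\ref{C:well}, the law of
$(\y^1_t,\y^2_t)$ tends to $\nu$. Condition on
$\Gi:=\sigma(\y^1_0,B^1)$. This fixes the catalyst, while $B^2$ remains
a Brownian motion. Thus $E[\y^2_t|\Gi]=x_2$, and by It\^o's formula,
$v_t:=E[(\y^2_t-x_2)^2|\Gi]$ solves
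\[
\tfrac{\di}{\di t}v_t=-2cv_t+2p(\y^1_t)\big(h(x_2)-v_t\big),\qquad v_0=0.
\]
The solution of this linear equation is
\[
v_t=h(x_2)\int_0^\infty2ce^{-2cs}\,
\psi\Big(2\int_{(t-s)\vee0}^tp(\y^1_u)\,\di u\Big)\di s.
\]
The catalyst is stationary and $\ga\tau/2$ has density $2ce^{-2cs}$, so
\[
E[v_t]=h(x_2)\,E\Big[\psi\Big(2\int_0^{t\wedge(\ga\tau/2)}
\!p(\y^\ga_{x_1}(u))\,\di u\Big)\Big]
\underset{t\to\infty}{\longrightarrow}\tet\,\Ui_\ga p(x_1)\,h(x_2).
\]
Insert this limit into (\ref{var}) and use $(1+\ga)c\,\tet=1$.\qed

\section{Convergence of the iterates}\label{S:conv}

In this section $(\ga_n)_{n\geq0}$ are positive constants with
$\sum_n\ga_n=\infty$. We write
\[
\Ui^{m,n}:=\Ui_{\ga_{n-1}}\circ\cdots\circ\Ui_{\ga_m}\quad(m\leq n),
\qquad\tet_k:=\frac{\ga_k}{1+\ga_k},\qquad T_n:=\sum_{k<n}\tet_k,
\]
where $\Ui^{m,m}$ is the identity. Note that $T_n\to\infty$, in steps
smaller than one.

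\subsection{Elementary bounds}

The function $\psi$ is increasing and concave, with $\psi(0)=0$ and
$\psi'\leq1$. Therefore (\ref{Udef}) shows that for $p,q\in\Hi$ and
$\la\geq1$,
\be\label{elem}
\begin{array}{rl}
{\rm(i)}&p\leq q\ \mbox{ implies }\ \Ui_\ga p\leq\Ui_\ga q,\\[3pt]
{\rm(ii)}&\Ui_\ga(p+q)\leq\Ui_\ga p+\Ui_\ga q\quad\mbox{and}\quad
\Ui_\ga(\la p)\leq\la\,\Ui_\ga p,\\[3pt]
{\rm(iii)}&\|\Ui_\ga p-\Ui_\ga q\|\leq(1+\ga)\|p-q\|.
\end{array}
\ee
Properties (i) and (ii) are inherited by $\Ui^{m,n}$. Also, if $g$ has
Lipschitz constant $L$, then, since $x\wedge(1-x)\leq2h(x)$,
\be\label{lip}
g(0)\leq0\ \mbox{ and }\ g(1)\leq0\quad\mbox{imply}\quad g\leq2Lh.
\ee

\begin{lemma}{\bf(Jensen bounds)}
For all $\ga>0$ and $p\in\Hi$,
\be\label{jensen}
\Ga_\ga(\phi_\ga\circ p)\leq\Ui_\ga p\leq\phi_\ga\circ(\Ga_\ga p).
\ee
\end{lemma}
{\bf Proof} Fix $s>0$ and put $\eta_t:=s\,p(\y^\ga_x(t/2))$. By
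stationarity and the concavity of $\psi$,
\[
E[\psi(\eta_0)]=E\Big[\frac1s\int_0^s\psi(\eta_t)\,\di t\Big]
\leq E\Big[\psi\Big(\frac1s\int_0^s\eta_t\,\di t\Big)\Big]
\leq\psi(E[\eta_0]).
\]
Integrate $s$ against the law of $\ga\tau$, divide by $\tet$, and use
(\ref{phi}).\qed

\subsection{A polynomial supersolution}

For $0<a\leq1$, define
\be\label{fa}
f_a:=12ah(1-ah),\qquad\mbox{so that}\quad9ah\leq f_a\leq12ah.
\ee

\begin{lemma}{\bf(Strict supersolution)}\label{L:super}
For all $\ga>0$ and $0<a\leq1$, one has
$\Ui_\ga f_a\leq(1-a\tet/6)f_a$.
\end{lemma}
{\bf Proof} The function $\kappa$ in (\ref{mom}) satisfies
\be\label{kappa}
(1-5\tet)h+\tet/6\leq\kappa\leq1/4.
\ee
Indeed, its numerator is at most $(1+2\ga)^2/4$, while
\[
\frac1{(1+2\ga)(1+3\ga)}\geq1-\frac{2\ga}{1+2\ga}-\frac{3\ga}{1+3\ga}
\geq1-5\tet,\qquad\frac{\ga(1+\ga)}{(1+2\ga)(1+3\ga)}\geq\frac\tet6.
\]
Put $g:=(1+\ga)\Ga_\ga f_a=12ah(1-a\kappa)$ and $u:=1-ah-a\tet/6$. Then
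$g\geq9ah$ and $u\geq\frac7{12}>\frac59$. By (\ref{kappa}),
\[
g\leq12ah\,(u+5\tet ah)\leq12ah\,u\,(1+9\tet ah)\leq12ah\,u\,(1+\tet g).
\]
The upper bound in (\ref{jensen}) now gives
\[
\Ui_\ga f_a\leq\frac g{1+\tet g}\leq12ah\,u\leq12ah(1-ah)(1-a\tet/6),
\]
as claimed.\qed

\begin{corollary}{\bf(Decay of interior perturbations)}\label{C:decay}
Let $p,q\in\Hi$ and $\la,R\geq1$. If $p\leq\la q+Rh$, then
\be\label{decay}
\Ui^{m,n}p\leq\la\,\Ui^{m,n}q+\frac{72R}{6+T_n-T_m}\,h\qquad(m\leq n).
\ee
\end{corollary}
{\bf Proof} Put $a_m:=1$ and $a_{k+1}:=a_k(1-a_k\tet_k/6)$ for
$k\geq m$. Lemma~\ref{L:super} gives
$\Ui_{\ga_k}f_{a_k}\leq12a_{k+1}h(1-a_kh)\leq f_{a_{k+1}}$. Since
$h\leq f_1$, it follows that $\Ui^{m,n}h\leq f_{a_n}\leq12a_nh$.
Moreover $1/a_{k+1}\geq1/a_k+\tet_k/6$, so $a_n\leq6/(6+T_n-T_m)$. Now
apply (\ref{elem})~(i) and (ii).\qed

\begin{corollary}{\bf(A bounded orbit)}\label{C:orbit}
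Let $l,r\in\{0,1\}$ and $\ell(x):=l(1-x)+rx$. If
$K:=1+\sup_n\ga_n<\infty$, then
\be
\ell\leq\Ui^{0,n}\ell\leq\ell+12Kh\qquad(n\geq0).
\ee
\end{corollary}
{\bf Proof} We have $\Ga_\ga\ell=\ell$ and $0\leq\ell(1-\ell)\leq h$,
so (\ref{phi}) and (\ref{jensen}) give
$\ell\leq\Ui_\ga\ell\leq\ell+\ga h$. If $1+\ga\leq K$, then
$K\tet f_1/6\geq\ga h$, and by Lemma~\ref{L:super},
\[
\Ui_\ga(\ell+Kf_1)\leq\ell+\ga h+K(1-\tet/6)f_1\leq\ell+Kf_1.
\]
Hence each $\Ui_{\ga_n}$ preserves the inequalities
$\ell\leq p\leq\ell+Kf_1$.\qed

\begin{remark}{\bf(Extinction without convergence of the $\ga_n$)}\rm\
The ratio $\Ui^{0,n}h/h$ is the survival probability of the critical
particle system in \cite[Lemma~2.24]{Swa07}. In Section~2.8.3 of that
work it is left open whether this system dies out when the $\ga_n$ have
no finite limit. By (\ref{decay}) with $p=h$ and $q=0$, the ratio is at
most $72/(6+T_n)$, so $\sum_n\ga_n=\infty$ is enough.\hfill$\Diamond$
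\end{remark}

\subsection{Loss of memory}

\begin{lemma}{\bf(Orbits merge)}\label{L:merge}
If $p,q\in\Hi_{l,r}$, then $\|\Ui^{0,n}p-\Ui^{0,n}q\|\to0$.
\end{lemma}
{\bf Proof} Put $p_n:=\Ui^{0,n}p$ and $q_n:=\Ui^{0,n}q$. By
(\ref{jensen}), $q_n\leq M:=1\vee\|q\|$ for all $n$. For $z>0$ one has
$1/\phi_\ga(z)-1=(1/z-1)/(1+\ga)$. By (\ref{bdry}), at each endpoint
$p_n$ and $q_n$ therefore either both vanish for all $n$, or both tend
to one. Given $\la>1$, we can thus find $m$ with $p_m\leq\la q_m$ at
both endpoints. By (\ref{lip}), $p_m\leq\la q_m+Rh$ for some $R\geq1$,
and Corollary~\ref{C:decay} yields
\[
\limsup_{n\to\infty}\,\sup_x\big(p_n(x)-q_n(x)\big)\leq(\la-1)M.
\]
Let $\la\downarrow1$, and then interchange $p$ and $q$.\qed

\noi
{\bf Proof of Proposition~\ref{P:attr}} Let $\ell$ and $K$ be as in
Corollary~\ref{C:orbit}. By Lemma~\ref{L:merge}, it is enough to show
that $\ell_n:=\Ui^{0,n}\ell\to q$. By (\ref{phi}) and (\ref{bdry}),
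condition (\ref{approx}) forces $q(1-q)=0$ at both endpoints, so that
$q=\ell$ there. By (\ref{lip}) and Corollary~\ref{C:orbit}, there is an
$R\geq1$ such that $|\ell_m-q|\leq Rh$ for all $m$. Applying
Corollary~\ref{C:decay} in both directions with $\la=1$, we get
\be\label{one}
\|\ell_n-\Ui^{m,n}q\|\leq\frac{18R}{6+T_n-T_m}\qquad(m\leq n).
\ee
Put $\eps_m:=\sup_{k\geq m}\ga_k^{-1}\|\Ui_{\ga_k}q-q\|$, which tends
to zero. For fixed $m$, (\ref{elem})~(iii) shows that
$d_n:=\|\Ui^{m,n}q-q\|$ satisfies
$d_{n+1}+\eps_m\leq(1+\ga_n)(d_n+\eps_m)$. Since $d_m=0$ and
$\ga_n\leq K\tet_n$,
\be\label{two}
\|\Ui^{m,n}q-q\|\leq\eps_m\,e^{K(T_n-T_m)}.
\ee
Fix $N>0$. For large $n$ we can choose $m=m(n)$ with
$N\leq T_n-T_m\leq N+1$, and then $m(n)\to\infty$. Adding (\ref{one})
and (\ref{two}) gives $\limsup_n\|\ell_n-q\|\leq18R/(6+N)$. Let
$N\to\infty$.\qed

\section{Fixed points}\label{S:fix}

\subsection{The case $\ga^\ast>0$}

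{\bf Proof of Proposition~\ref{P:fix} for $\ga^\ast>0$}
(a) Let $\ell(x):=x$ and $\ell_n:=(\Ui_{\ga^\ast})^n\ell$. By
Corollary~\ref{C:orbit}, $\ell\leq\ell_n\leq\ell+12Kh$ with
$K=1+\ga^\ast$. In particular $\ell_0\leq\ell_1$, so the sequence
increases. By Lemma~\ref{L:shape}, each $\ell_n$ is nondecreasing and
concave. Its Lipschitz constant is thus its slope at zero, which is at
most $1+12K$. Hence the $\ell_n$ converge uniformly to a concave
nondecreasing $q\in\Hi$ with $q(0)=0$ and $q(1)=1$. By
(\ref{elem})~(iii), $\Ui_{\ga^\ast}q=q$.

(b) Let $q\in\Hi$ have Lipschitz constant $L$, and put
$\tet^\ast:=\ga^\ast/(1+\ga^\ast)$. Construct $\y^\ga_x$ and
$\y^{\ga^\ast}_x$ from the same Brownian motion. By stationarity, we
may replace the time $t/2$ in (\ref{Udef}) by $s+t/2$ for any $s\geq0$.
Using the same $\tau$ for both processes, applying Lemma~\ref{L:coup},
and letting $s\to\infty$, we obtain
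\[
\|\tet\,\Ui_\ga q-\tet^\ast\Ui_{\ga^\ast}q\|
\leq|\ga-\ga^\ast|\,\|q\|+\ga^\ast L\,|1-\ga^\ast/\ga|.
\]
So $\Ui_\ga q\to\Ui_{\ga^\ast}q$ uniformly as $\ga\to\ga^\ast$, which
proves (b).\qed

\subsection{The case $\ga^\ast=0$}

{\bf Proof of Proposition~\ref{P:fix} for $\ga^\ast=0$}
(a) On the closed, bounded, convex set
$S:=\{q\in\Ci[0,1]:x\leq q(x)\leq7x\mbox{ for all }x\}$, define
\[
\Phi q(x):=x+\int_0^1G(x,y)\rho_q(y)\,\di y,\qquad
G(x,y):=(x\wedge y)-xy,\quad\rho_q:=\frac{2q(1-q)^+}h.
\]
For $q\in S$ one has $(1-q(y))^+\leq1-y$, so
$0\leq\rho_q(y)\leq2(7\wedge y^{-1})$ and
$\int_0^1\rho_q\leq2(1+\log7)<6$. Since $0\leq G(x,y)\leq x$ and
$|\partial_xG|\leq1$, the function $\Phi q$ lies in $S$ and has
Lipschitz constant at most $7$. Since $G(x,y)\leq h(y)$, also
$\|\Phi q-\Phi\ti q\|\leq2\|q-\ti q\|$. Thus $\Phi:S\to S$ is
continuous with relatively compact range, and by Schauder's theorem it
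has a fixed point $q$.

This $q$ lies in $\Hi$, satisfies $q(0)=0$ and $q(1)=1$, and solves
$q''=-\rho_q$ on $(0,1)$. On a component of $\{q>1\}$ it would be
affine and equal to one at both ends, which is impossible. Hence
$q\leq1$ and (\ref{qfix})~(ii) holds. Being concave and maximal at $1$,
the function $q$ is nondecreasing.

(b) Let $q\in\Hi$ solve $q''=-2q(1-q)/h$ on $(0,1)$. If $q(1-q)$ were
nonzero at an endpoint, then $q'$ would be unbounded there. So the
Lipschitz function $q(1-q)$ vanishes at both endpoints, $q''$ is
bounded, and $q\in\Ci^{(1)}[0,1]$. But then $q(1-q)/h$ has finite
limits at the endpoints, so $q\in\Ci^{(2)}[0,1]$.

Put $\eta:=\y^\ga_x(0)-x$, and recall that $E[\eta]=0$ and
$E[\eta^2]=\tet h(x)$. Stationarity, tested on $(y-x)^4$, gives
$E[\eta^4]=3\ga E[h(x+\eta)\eta^2]\leq\ga^2$. For
$f\in\Ci^{(2)}[0,1]$ and $\eps>0$, the remainder in the second order
Taylor expansion of $f(x+\eta)$ is at most $\eps\eta^2+C_\eps\eta^4$ in
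absolute value, with $C_\eps$ independent of $x$. Therefore, uniformly
on $[0,1]$,
\be\label{taylor}
\Ga_\ga f=f+\tfrac12\ga hf''+o(\ga)\qquad(\ga\to0).
\ee
By (\ref{phi}), $\phi_\ga(z)=z+\ga z(1-z)+O(\ga^2)$ uniformly for
$0\leq z\leq\|q\|$. Using (\ref{taylor}) for $f=q$ and $f=q(1-q)$, we
see that both bounds on $\Ui_\ga q$ in (\ref{jensen}) equal
\[
q+\ga\big(\tfrac12hq''+q(1-q)\big)+o(\ga)=q+o(\ga),
\]
uniformly on $[0,1]$.\qed

\section{Proof of the main result}\label{S:final}

{\bf Proof of Theorem~\ref{main}} Every $w\in\Wi^{l,r}_{\rm cat}$ can
be written as $w=\beta^{-1}w^{1,p}$ with $\beta>0$ and $p\in\Hi_{l,r}$.
Multiplying a generator by a positive constant does not change its
invariant law, so $F_cw=\beta^{-1}F_{\beta c}w^{1,p}$. By
Proposition~\ref{P:ident},
\be\label{step}
F_c\big(\beta^{-1}w^{1,p}\big)=(\beta+1/c)^{-1}w^{1,\Ui_\ga p},
\qquad\mbox{where}\quad\ga=\frac1{\beta c}.
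\ee
The right-hand side lies in $\Wi^{l,r}_{\rm cat}$. Together with
Corollary~\ref{C:well}, this proves part~(a).

Iterating (\ref{step}) gives
\be\label{iter}
(\beta+s_n)F^{(n)}w=w^{1,\Ui^{0,n}p},\qquad\mbox{with}\quad
\ga_n:=\frac1{(\beta+s_n)c_n}.
\ee
Here $1+\ga_n=(\beta+s_{n+1})/(\beta+s_n)$. The assumptions of part~(b)
therefore imply that $\ga_n\to\ga^\ast$ and $\prod_n(1+\ga_n)=\infty$,
that is, $\sum_n\ga_n=\infty$.

We next check that $w^{\al,q}\in\Wi_{\rm cat}$ solves (\ref{wfix}) if
and only if $\al=1$ and $q$ solves (\ref{qfix}). For $\ga^\ast>0$, by
(\ref{step}), the $(1,1)$ entry of (\ref{wfix}) reads
$(1+\ga^\ast)/(\al^{-1}+\ga^\ast)=\al$. This means $\al=1$, and the
$(2,2)$ entry then reads $\Ui_{\ga^\ast}q=q$. For $\ga^\ast=0$, the two
entries read
\[
\al(1-\al)h(x_1)=0\quad\mbox{and}\quad
\big(\tfrac12\al hq''+q(1-q)\big)(x_1)\,h(x_2)=0,
\]
and by Proposition~\ref{P:fix}~(b) a solution on $(0,1)$ is also one on
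$[0,1]$.

Equation (\ref{qfix}) has a solution in each $\Hi_{l,r}$. In
$\Hi_{0,0}$ and $\Hi_{1,1}$, take the constants $0$ and $1$. In
$\Hi_{0,1}$, take the function from Proposition~\ref{P:fix}~(a). In
$\Hi_{1,0}$, take its mirror image; the equation is invariant under
reflection since $h$ is symmetric and $1-\y^\ga_x$ has the law of
$\y^\ga_{1-x}$.

Finally, let $q\in\Hi_{l,r}$ be any solution of (\ref{qfix}). It
satisfies (\ref{approx}) by Proposition~\ref{P:fix}~(b), so
$\Ui^{0,n}p\to q$ uniformly by Proposition~\ref{P:attr}. In particular,
there is only one such $q$, namely the one just listed. Since
$s_n/(\beta+s_n)\to1$, formula (\ref{iter}) shows that
$s_nF^{(n)}w\to w^{1,q}$ uniformly. This proves parts~(b) and~(c).\qed

\end{document}
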